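\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cr}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\begin{center}
\textbf{\LARGE Simple reduced group C*-algebras\\[0.2em] with many traces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.8\linewidth}
\textbf{Abstract}. We construct a unimodular locally compact group whose reduced C*-algebra is simple and whose von Neumann algebra has diffuse centre. Hence, beyond discrete groups, C*-simplicity implies neither factoriality nor uniqueness of the trace.
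\end{minipage}
\end{center}

\section*{Introduction}

A locally compact group $G$ is called C*-simple if $\Cr(G)$ is simple. When $G$ is discrete, this forces the group von Neumann algebra $\rL(G)$ to be a factor, and by a theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} it forces $\Cr(G)$ to have a unique tracial state. Together with the counterexamples of Le Boudec \cite{LB} to the converse, this settled the problem of comparing C*-simplicity with the unique trace property \cite{dlH}.

The same problem arises for non-discrete groups. Kennedy and Raum \cite{KR} proved that $\Cr(G)$ has a tracial state precisely when the amenable radical $\Rad(G)$ is open, which never happens for a non-discrete C*-simple group. So by a \emph{trace} we will mean a densely defined, lower semicontinuous tracial weight. The Plancherel weight of a unimodular group is an example. If such a group is C*-simple, is this the only trace up to scaling? Is $\rL(G)$ at least a factor?

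A non-trivial C*-simple group is totally disconnected \cite{Ra} and has no cocompact amenable closed subgroup \cite[Theorem 5.3]{CKM}. Suzuki \cite{Su17,Su22} constructed large families of non-discrete C*-simple groups. His examples behave like discrete ones: their von Neumann algebras are factors, and their traces (KMS weights, in the non-unimodular case) are unique. To our knowledge, both questions have remained open in general. We show that the answer to both is no.

\begin{theorem}\label{thm:main}
Every second countable, totally disconnected, locally compact group $H$ is a closed subgroup of a second countable locally compact group $G$ such that $\Cr(G)$ is simple and the centre of $\rL(G)$ is diffuse. If $H$ is unimodular, then $G$ can be chosen unimodular.
\end{theorem}

One step in the proof of simplicity, Lemma \ref{lem:boundary}, parallels part of the argument of \cite{KR}. There a trace is extended to the crossed product by a boundary, shown by a multiplicative domain computation to vanish off an amenable subgroup, and then tested against a Dirac net. We apply a similar computation to states that annihilate an ideal, on the way to showing that every non-zero ideal contains a Dirac net. The difficulty is that the group elements which drive this argument tend to destroy the centre as well. We therefore confine their effect to a corner of small Plancherel measure, and arrange for this corner to generate a large ideal. Repeating the construction with summable errors yields $G$.

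Central projections give rise to traces, and a wreath product then shows that even factoriality does not restore uniqueness.

\begin{corollary}\label{cor:traces}
There are second countable unimodular C*-simple groups $G$ such that $\Cr(G)$ has uncountably many pairwise non-proportional traces. One can require either that $\rL(G)$ has diffuse centre or that $\rL(G)$ is a factor.
\end{corollary}

Consider the three properties of a unimodular group: C*-simplicity, uniqueness of the trace, and factoriality. Corollary \ref{cor:traces} and \cite{LB} show that the only implication among them is the elementary one from the second to the third. Remark \ref{rem:sin} describes a class of groups for which the discrete theory does carry over. Our examples are not compactly generated, and we do not know whether compactly generated ones exist.

\section*{Acknowledgement}

Several ideas below are borrowed. The boundary method goes back to \cite{KK,BKKO}. Writing $\Cr(G)$ as an inductive limit by means of averaging projections is due to Suzuki \cite{Su17}, and Lemma \ref{lem:boundary} is a variant of the wreath product mechanism behind \cite{Su22}. Central elements are induced as in Mackey's little group method. Preserving traces along an inductive system with summable mixing is familiar from simple AF algebras, see for instance \cite{Bl}. The new ingredient is Lemma \ref{lem:step}, which realizes such mixing by groups.

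\section*{Proof of Theorem \ref{thm:main}}

In this section all groups are second countable, totally disconnected and locally compact, and ideals are closed and two-sided. We write $u_g$ for the canonical unitaries and $\cZ(G)$ for the centre of $\rL(G)$. If $H\le G$ is closed, we regard $\rL(H)$ as a subalgebra of $\rL(G)$. Then $\Cr(H)$ consists of multipliers of $\Cr(G)$, and lies in $\Cr(G)$ if $H$ is open. Recall that an ideal of a C*-algebra is also an ideal of its multiplier algebra.

For a compact subgroup $C\le G$, let $p_C=\int_C u_c\,\mathrm{d}c$ be the averaging projection. If $C$ is normal, then $p_C\rL(G)\cong\rL(G/C)$ and $p_C\Cr(G)\cong\Cr(G/C)$. For a compact open subgroup $V\le G$, let $\xi_V\in\rL^2(G)$ be the normalized indicator function of $V$, and let $\omega_V$ be its vector state. Thus $\omega_V(u_g)=1_V(g)$. The right translates of $\xi_V$ span a dense subspace of $p_V\rL^2(G)$, so $\omega_V$ is faithful on $p_V\rL(G)p_V$.

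We begin with the boundary argument. Let $\Gamma$ be the free group on two generators and $\partial\Gamma$ its Gromov boundary. The action on $\partial\Gamma$ is minimal and strongly proximal: the orbit closure of any probability measure contains every point mass.

\begin{lemma}\label{lem:boundary}
Let $U$ be a compact open subgroup of $H$, and let $S=\big(\bigoplus_{H/U}\Gamma\big)\rtimes H$, topologized so that $H$ is open. Suppose that $a\in\Cr(H)$ is positive and $p_Uap_U\neq0$. Then every ideal of $\Cr(S)$ containing $a$ contains $p_U$.
\end{lemma}

\begin{proof}
Suppose that an ideal $J$ contains $a$ but not $p_U$. The group $S$ acts continuously on $Y=(\partial\Gamma)^{H/U}$, and $\Cr(S)$ is a subalgebra of $\mathcal B=\mathrm C(Y)\rtimes_{\mathrm{red}}S$. Let $\Sigma$ be the set of states $\psi$ on $\mathcal B$ with $\psi(J)=0$ and $\psi(p_U)=1$. It is weak* compact, and it is non-empty by the Hahn--Banach theorem. The extension of $\psi\in\Sigma$ to a multiplier $b$ is given by $\psi(b)=\psi(p_Ubp_U)$, so it depends continuously on $\psi$.

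Let $o\in H/U$ be the trivial coset and $\Gamma_o\le S$ the corresponding copy of $\Gamma$. Since $\Gamma_o$ commutes with $U$, it acts on $\Sigma$ by conjugation. For $f\in\mathrm C(\partial\Gamma)$ and $y\in H/U$, let $f_y\in\mathrm C(Y)$ be $f$ applied to the coordinate $y$.

Fix $\varphi\in\Sigma$ and define probability measures $\mu_y$ on $\partial\Gamma$ by $\mu_y(f)=\varphi(f_y)$. There are only countably many of them, so some $x\in\partial\Gamma$ is an atom of none. Choose $\gamma_i\in\Gamma_o$ with $\gamma_i\mu_o\to\delta_x$, and let $\psi\in\Sigma$ be a cluster point of the states $\gamma_i\varphi$. As $\Gamma_o$ does not move the other coordinates,
\[
\psi(f_o)=f(x),\qquad \psi(f_y)=\mu_y(f)\quad(y\neq o).
\]
In particular, every $f_o$ lies in the multiplicative domain of $\psi$.

Let $h\in H\setminus U$ and put $y=h^{-1}o\neq o$. If $0\le f\le1$ and $f(x)=1$, then
\[
|\psi(u_h)|^2=|\psi(f_ou_h)|^2=|\psi(u_hf_y)|^2\le\mu_y(f^2).
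\]
The right-hand side can be made arbitrarily small because $\mu_y(\{x\})=0$. So $\psi(u_h)=0$. On the other hand, $\psi(u_h)=1$ for $h\in U$. Hence $\psi$ agrees with $\omega_U$ on $\Cr(H)$, and $\psi(a)=\omega_U(p_Uap_U)>0$. This contradicts $a\in J$.
\end{proof}

The next lemma achieves the same effect on ideals while almost preserving the centre.

\begin{lemma}\label{lem:step}
Let $U$ be a compact open subgroup of $H$ and let $\varepsilon>0$. There are a group $H'$ containing $H$ as a closed subgroup, a compact subgroup $C\le H'$, and a *-homomorphism $\theta\colon\cZ(H)\to\cZ(H')$ with the following properties.
\begin{itemize}
\item[\rm(a)] $H$ normalizes $C$, the intersection $C\cap H$ is trivial, and $CH$ is open in $H'$.
\item[\rm(b)] If $a\in\Cr(H)$ is positive and $p_Uap_U\ne0$, then every ideal of $\Cr(H')$ containing $ap_C$ contains $p_{CU}$.
\item[\rm(c)] $\|(\theta(z)-z)\xi_{CV}\|\le\varepsilon\|z\|$ for all $z\in\cZ(H)$ and all compact open $V\le H$.
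\item[\rm(d)] $\cZ(H')$ is diffuse, and $H'$ is unimodular if $H$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon^2/12$ and fix a prime $q>1/\delta$. Let $\FF$ be the field with $q^2$ elements, $\Tr\colon\FF\to\ZZ/q$ its trace, and $\Pi=\FF^\times$. We assemble $H'$ from two groups $E$ and $F$.

\smallskip
\emph{The group $E$.} Let $S$ be as in Lemma \ref{lem:boundary}, and let $X=S/H$ with base point $o$. Set
\[
E=(\ZZ/q)^X\rtimes S,
\]
where $(\ZZ/q)^X$ is the full direct product, a compact group. For $j\in\ZZ/q$, let $e_j\in\mathrm C^*((\ZZ/q)^X)$ be the minimal projection belonging to the character $r\mapsto\exp(2\pi\mathrm i\,jr_o/q)$. Each $e_j$ commutes with $H$, and $e_0$ commutes with all of $S$. The projections $u_se_ju_s^*$, for $j\ne0$ and $sH\in X$, belong to distinct characters and so are pairwise orthogonal. Therefore
\[
\hat z=\sum_{j\neq0}\ \sum_{sH\in X}u_s\,e_jz\,u_s^*
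\]
defines a *-homomorphism $z\mapsto\hat z$ from $\cZ(H)$ to $\rL(E)$. Conjugation by $S$ permutes the summands. The group $(\ZZ/q)^X$ acts on each summand by the same scalars from the left and from the right. So $\hat z\in\cZ(E)$, and
\begin{equation}\label{eq:hat}
\hat z\,e_j=z\,e_j\qquad(j\neq0).
\end{equation}

\smallskip
\emph{The group $F$.} Let $W$ be the Klein subgroup of $\Alt(4)$ and let $B_0\le W$ have order two. Every irreducible representation of $\Alt(4)$ has a non-zero $B_0$-fixed vector. Indeed, the one-dimensional ones are trivial on $W$, and in the three-dimensional one an involution has trace $-1$. The central projection $c=1-p_W$ satisfies $\omega_{\{e\}}(c)=3/4$ and $\omega_{B_0}(c)=1/2$.

Put $F=\Alt(4)^N$ and $B=B_0^N$. Then $p_B$ generates $\mathbb C[F]$ as an ideal. Let $c_i$ be the copy of $c$ in the $i$-th factor, and let $t\in\cZ(F)$ be the spectral projection of $c_1+\dots+c_N$ for the interval $[5N/8,N]$. The states $\omega_{\{e\}}$ and $\omega_B$ on $\mathbb C[F]$ are product states. By the law of large numbers we can therefore fix $N$ such that
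\begin{equation}\label{eq:tag}
\omega_{\{e\}}(1-t)<\delta,\qquad\omega_B(t)<\delta/|\Pi|.
\end{equation}

\smallskip
\emph{The groups $H'$ and $C$.} Let $\Pi$ act on itself by multiplication, and set
\[
H'=\big((E\times F)^\Pi\rtimes\Pi\big)\times\ZZ .
\]
A superscript $(\pi)$ denotes the copy of a subgroup or operator in position $\pi\in\Pi$. We identify $H$ with $H^{(1)}$.

The central copy of $\ZZ$ makes $\cZ(H')$ diffuse. Every element of $\bigoplus_{H/U}\Gamma$ centralizes an open subgroup of $S$, so $S$ is unimodular if $H$ is. In that case so is $H'$, which modulo a compact normal subgroup contains $S^\Pi\times\ZZ$ with finite index. This proves (d).

Consider the compact abelian group $R=((\ZZ/q)^X)^\Pi\le H'$. For $v\in\FF$, the element
\[
e(v)=\prod_{\pi\in\Pi}e_{\Tr(v\pi)}^{(\pi)}
\]
is the minimal projection of $\mathrm C^*(R)$ belonging to a character $\chi_v$ of $R$. The map $v\mapsto\chi_v$ is an injective homomorphism, since the trace form is non-degenerate. So $R_0=\bigcap_v\ker\chi_v$ is open of index $q^2$ in $R$, and $p_{R_0}=\sum_ve(v)$. Each $\chi_v$ is fixed by $H^\Pi$, and
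\begin{equation}\label{eq:rotate}
u_\pi\,e(v)\,u_\pi^*=e(v\pi^{-1})\qquad(\pi\in\Pi).
\end{equation}
Define
\[
C=R_0\cdot\prod_{\pi\neq1}(U\times B)^{(\pi)}.
\]
This is a compact subgroup satisfying (a), and $p_C=\sum_vr(v)$, where
\[
r(v)=e(v)\prod_{\pi\ne1}p_U^{(\pi)}p_B^{(\pi)}.
\]

\smallskip
\emph{Proof of} (b). Let $J$ be an ideal containing $ap_C$, and suppose first that $\Tr(v)=0$. The factor of $r(v)$ in position $1$ is then $e_0$, so $r(v)$ commutes with $S^{(1)}$. Hence
\[
\{b\in\Cr(S)\mid b^{(1)}r(v)\in J\}
\]
is an ideal of $\Cr(S)$. It contains $a$, because $a\,r(v)=a\,p_C\,r(v)$. By Lemma \ref{lem:boundary} it contains $p_U$, that is,
\[
e(v)\,p_{U^\Pi}\prod_{\pi\ne1}p_B^{(\pi)}\in J.
\]
Now $F^\Pi$ commutes with $e(v)p_{U^\Pi}$, and $\prod_{\pi\ne1}p_B^{(\pi)}$ generates $\mathbb C[F^\Pi]$ as an ideal. It follows that $e(v)p_{U^\Pi}\in J$.

Every $\Pi$-orbit in $\FF$ contains an element of trace zero, and $\Pi$ normalizes $U^\Pi$. So \eqref{eq:rotate} gives $e(v)p_{U^\Pi}\in J$ for every $v\in\FF$. Summing over $v$ and multiplying by $\prod_{\pi\ne1}p_B^{(\pi)}$, we obtain $p_{CU}\in J$.

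\smallskip
\emph{Proof of} (c). The projections $t_\pi=t^{(\pi)}\prod_{\sigma\ne\pi}(1-t)^{(\sigma)}$ are pairwise orthogonal, commute with $(E\times F)^\Pi$, and are permuted by $\Pi$. Hence
\[
\theta(z)=\sum_{\pi\in\Pi}\hat z^{(\pi)}\,t_\pi
\]
defines a *-homomorphism from $\cZ(H)$ to $\cZ(H')$. By \eqref{eq:hat}, the projection $P=t_1\sum_{\Tr(v)\neq0}e(v)$ satisfies $\theta(z)P=zP$ for all $z$.

Let $\xi=\xi_{CV}$. The group $CV$ meets $R$ in $R_0$, meets $F^{(1)}$ trivially, and meets $F^{(\pi)}$ in $B^{(\pi)}$ for $\pi\ne1$. The first of these facts gives $p_{R_0}\xi=\xi$ and $\omega_{CV}(e(v))=q^{-2}$ for all $v$. The other two allow us to use \eqref{eq:tag}. Since $P$ is a product of commuting projections,
\[
\|(1-P)\xi\|^2\le\sum_{\Tr(v)=0}\omega_{CV}(e(v))+\omega_{\{e\}}(1-t)+(|\Pi|-1)\,\omega_B(t)<3\delta.
\]
Therefore $\|(\theta(z)-z)\xi\|=\|(\theta(z)-z)(1-P)\xi\|\le2\sqrt{3\delta}\,\|z\|=\varepsilon\|z\|$.
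\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $H_1=H$. Given $H_n$ and a compact open subgroup $U_n\le H_n$, let $H_{n+1}$, $C_n$ and $\theta_n$ be provided by Lemma \ref{lem:step} with $\varepsilon=2^{-n}$. We choose the groups $U_n$ as follows. Once $H_m$ has been constructed, fix a decreasing basis $(V_{m,i})_{i\ge1}$ of compact open subgroups of $H_m$. For $V\le H_m$ compact open and $n\ge m$, the group $C_{n-1}\cdots C_mV$ is compact open in $H_n$. We take
\begin{equation}\label{eq:basis}
U_n=\bigcap_{m\le n}C_{n-1}\cdots C_mV_{m,n}.
\end{equation}

\smallskip
\emph{The group $G$.} By (a), there are quotient maps $C_nH_n\to H_n$ with kernel $C_n$. Let $G_n$ be the inverse limit of
\[
H_n\longleftarrow C_nH_n\longleftarrow C_{n+1}C_nH_n\longleftarrow\cdots.
\]
It is a second countable locally compact group, and $G_n\to H_n$ is a quotient map with compact kernel $N_n$. Forgetting the first coordinate identifies $G_n$ with the preimage of $C_nH_n$ in $G_{n+1}$, which is open. Under this identification $N_n$ is the preimage of $C_n$. Let $G=\bigcup_nG_n$, with all $G_n$ open. The constant sequences form a closed copy of $H$ in $G_1$. If $H$ is unimodular, then so are all $H_n$ and $G_n$, and hence so is $G$.

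For a compact open subgroup $V\le H_m$, write $\widetilde V$ for its preimage in $G_m$. This is also the preimage in $G_n$ of $C_{n-1}\cdots C_mV$, for every $n\ge m$. The groups $\widetilde V$ form a neighbourhood basis at the identity of $G$. By \eqref{eq:basis}, each of them contains $\widetilde U_n$ for all large $n$. Thus $(p_{\widetilde U_n})_n$ is an approximate identity for $\Cr(G)$.

Let $\iota_n\colon\rL(H_n)\cong p_{N_n}\rL(G_n)\subset\rL(G)$ be the natural embedding. For $x\in\rL(H_n)$ and compact open $V\le H_n$, we have
\begin{equation}\label{eq:iota}
\iota_n(x)=\iota_{n+1}(xp_{C_n}),\qquad\iota_n(p_V)=p_{\widetilde V},\qquad\omega_{\widetilde V}\circ\iota_n=\omega_V.
\end{equation}
The first and third identities need only be checked on group elements, where they are immediate. The algebras $\iota_n(\Cr(H_n))$ form an increasing sequence in $\Cr(G)$. Their union is dense, because a locally constant, compactly supported function on $G$ is supported in $G_n$ and invariant under $N_n$ for large $n$.

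\smallskip
\emph{Simplicity.} A non-zero ideal $I$ of $\Cr(G)$ meets some $\iota_m(\Cr(H_m))$ non-trivially, say in a positive element $b\ne0$. For all large $n$ we have $p_{\widetilde U_n}bp_{\widetilde U_n}\neq0$. Fix such an $n\ge m$ and write $b=\iota_n(a)$. Then $a$ is positive and $p_{U_n}ap_{U_n}\ne0$. By \eqref{eq:iota}, the ideal $\iota_{n+1}^{-1}(I)$ of $\Cr(H_{n+1})$ contains $ap_{C_n}$. By (b) it contains $p_{C_nU_n}$, which means that $p_{\widetilde U_n}\in I$. So $I$ contains an approximate identity, and $I=\Cr(G)$.

\smallskip
\emph{The centre.} Fix $k$ and $z\in\cZ(H_k)$. Put $z_k=z$ and $z_{n+1}=\theta_n(z_n)$ for $n\ge k$. Let $V\le H_m$ be compact open. For $n\ge\max(k,m)$, property (c) and \eqref{eq:iota} give
\begin{equation}\label{eq:cauchy}
\big\|\big(\iota_{n+1}(z_{n+1})-\iota_n(z_n)\big)\xi_{\widetilde V}\big\|\le2^{-n}\|z\|.
\end{equation}
The right translates of the vectors $\xi_{\widetilde V}$ are total in $\rL^2(G)$, and right translations commute with $\rL(G)$. So the bounded sequence $\iota_n(z_n)$ converges strongly to an element $\Theta_k(z)\in\rL(G)$. This element is central, since $\iota_n(z_n)$ commutes with $G_n$. Being a pointwise strong limit of *-homomorphisms, $\Theta_k\colon\cZ(H_k)\to\cZ(G)$ is a *-homomorphism. For $k\ge m$, summing \eqref{eq:cauchy} yields
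\begin{equation}\label{eq:close}
\big\|\big(\Theta_k(z)-\iota_k(z)\big)\xi_{\widetilde V}\big\|\le2^{1-k}\|z\|.
\end{equation}

Suppose that $\cZ(G)$ has a minimal projection $w\neq0$. Choose $m$ and a compact open $V\le H_m$ such that $\xi=\xi_{\widetilde V}$ satisfies $w\xi\ne0$, and let $k>m$. Since $\cZ(H_k)$ is diffuse, it contains projections $y_1,\dots,y_l$ with sum $1$ such that $\|\iota_k(y_i)\xi\|\le2^{-k}$ for all $i$. The central projections
\[
\Theta_k(y_1),\ \dots,\ \Theta_k(y_l),\ 1-\Theta_k(1)
\]
have sum $1$, so one of them dominates $w$. By \eqref{eq:close} and the identity $\iota_k(1)\xi=\xi$, each of them maps $\xi$ to a vector of norm at most $3\cdot2^{-k}$. Hence $\|w\xi\|\le3\cdot2^{-k}$ for all $k>m$, a contradiction. Thus $\cZ(G)$ is diffuse.
\end{proof}

\section*{Proof of Corollary \ref{cor:traces}}

We use the standard fact that if $p$ is a full projection in a C*-algebra $\mathcal A$, then restriction is a bijection from the traces on $\mathcal A$ to the bounded traces on $p\mathcal Ap$.

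\begin{proof}[Proof of Corollary \ref{cor:traces}]
Let $G$ be a unimodular group as in Theorem \ref{thm:main}, and let $K\le G$ be compact open. Put $A=p_K\Cr(G)p_K$ and $M=p_K\rL(G)p_K$. By simplicity $p_K$ is full, so the centre of $M$ is isomorphic to $\cZ(G)$. By unimodularity, $\omega_K$ is a faithful normal tracial state on $M$. Each non-zero central projection $z\in M$ gives a tracial state $\omega_K(z\,\cdot\,)/\omega_K(z)$ on $A$. Distinct projections give distinct states, because $A$ is weakly dense in $M$. So $A$ has uncountably many tracial states, which proves the first case.

For the second, let $G_\Gamma$ be the restricted product, relative to $K$, of copies of $G$ indexed by the free group $\Gamma$. Let $G^\sharp=G_\Gamma\rtimes\Gamma$, where $\Gamma$ acts by the shift. This group is unimodular, since $G_\Gamma$ is unimodular and $\Gamma$ normalizes the compact open subgroup $K^\Gamma$. Put $p=p_{K^\Gamma}$. The algebra $\Cr(G_\Gamma)$ is an inductive limit of minimal tensor powers of $\Cr(G)$, hence simple. So $p$ is full in it, and therefore also in $\Cr(G^\sharp)$. Moreover,
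\[
p\,\Cr(G^\sharp)\,p\cong\Big(\bigotimes_\Gamma A\Big)\rtimes_{\mathrm{red}}\Gamma,\qquad
p\,\rL(G^\sharp)\,p\cong\Big(\overline{\bigotimes_\Gamma}\,(M,\omega_K)\Big)\rtimes\Gamma.
\]
The reduced crossed product of a simple unital C*-algebra by a non-abelian free group is simple \cite{HS}. Thus $G^\sharp$ is C*-simple. Each tracial state $\sigma$ on $A$ gives a shift-invariant tracial state $\sigma^{\otimes\Gamma}$, and composing with the canonical conditional expectation gives uncountably many tracial states on $p\,\Cr(G^\sharp)\,p$.

Finally, all non-trivial conjugacy classes of $\Gamma$ are infinite, so a central element of $p\,\rL(G^\sharp)\,p$ lies in the infinite tensor product. It is shift-invariant and therefore scalar. As $p$ is full, $\rL(G^\sharp)$ is a factor.
\end{proof}

\begin{remark}\label{rem:sin}
The groups $G_n$ above have compact normal subgroups on whose duals they act with infinite orbits. Some feature of this kind is needed. Suppose that $G$ is totally disconnected, that $\Rad(G)$ is trivial, and that every compactly generated open subgroup $O\le G$ has a basis of compact open normal subgroups. Then every trace $\tau$ on $\Cr(G)$ is a multiple of the Plancherel weight.

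Indeed, let $N$ be the set of $g\in G$ that lie in $\Rad(O)$ for every such $O$ containing $g$. Since $\Rad(O')\cap O\subset\Rad(O)$ whenever $O\le O'$, the set $N$ is a normal subgroup meeting each $O$ in a closed amenable subgroup. So $N$ is closed and amenable, hence trivial. Given $g\ne e$, we can therefore choose $O\ni g$ with $g\notin\Rad(O)$. For every compact open normal subgroup $U$ of $O$, the restriction of $\tau$ to $p_U\Cr(O)\cong\Cr(O/U)$ is bounded. It vanishes on group elements outside $\Rad(O/U)=\Rad(O)/U$ by \cite[Theorem 4.1]{BKKO}. Thus $\tau$, viewed as a functional on locally constant, compactly supported functions, vanishes near every $g\neq e$. It is then a multiple of evaluation at $e$, as claimed.
\end{remark}

\begin{thebibliography}{BKKO17}

\bibitem[Bl80]{Bl} B. Blackadar, \emph{Traces on simple AF C*-algebras}, J. Funct. Anal. 38 (1980), 156--168.

\bibitem[BKKO17]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{C*-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 35--71.

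\bibitem[CKM21]{CKM} P.-E. Caprace, M. Kalantar and N. Monod, \emph{A type I conjecture and boundary representations of hyperbolic groups}, arXiv:2110.00190.

\bibitem[dlH07]{dlH} P. de la Harpe, \emph{On simplicity of reduced C*-algebras of groups}, Bull. Lond. Math. Soc. 39 (2007), 1--26.

\bibitem[HS86]{HS} P. de la Harpe and G. Skandalis, \emph{Powers' property and simple C*-algebras}, Math. Ann. 273 (1986), 241--250.

\bibitem[KK17]{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced C*-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017), 247--267.

\bibitem[KR17]{KR} M. Kennedy and S. Raum, \emph{Traces on reduced group C*-algebras}, Bull. Lond. Math. Soc. 49 (2017), 988--990.

\bibitem[LB17]{LB} A. Le Boudec, \emph{C*-simplicity and the amenable radical}, Invent. Math. 209 (2017), 159--174.

\bibitem[Ra19]{Ra} S. Raum, \emph{C*-simplicity of locally compact Powers groups}, J. Reine Angew. Math. 748 (2019), 173--205.

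\bibitem[Su17]{Su17} Y. Suzuki, \emph{Elementary constructions of non-discrete C*-simple groups}, Proc. Amer. Math. Soc. 145 (2017), 1369--1371.

\bibitem[Su22]{Su22} Y. Suzuki, \emph{C*-simplicity has no local obstruction}, Forum Math. Sigma 10 (2022), e18.

\end{thebibliography}

\end{document}
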